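\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1in, vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\cle}{\sqsubseteq}
\newcommand{\cge}{\sqsupseteq}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Relative entropy lifts]{Relative entropy lifts and the real exponential field}
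\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex subset of the plane is a projected slice of a product of operator relative entropy cones if and only if it is definable in the real exponential field. In particular, every convex function of one variable built from algebraic operations, exponentials, and logarithms has an exact finite conic formulation. This carries Scheiderer's solution of the planar Helton--Nie conjecture beyond semialgebraic sets. We also show that no bound on the size of these cones suffices: each size represents an elementary convex function that the smaller sizes cannot.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
Deciding which convex sets can be described with a given supply of cones is a foundational problem in optimization. The tameness of the sets defined by polynomials and exponentials is a landmark of model theory. We show that, in the plane, these two ways of describing a convex set have exactly the same reach.

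The operator relative entropy of two positive-definite real symmetric $(n\times n)$-matrices is $D(X\|Y) := -X^{1/2}\log(X^{-1/2}YX^{-1/2})X^{1/2}$. The \define{operator relative entropy cone} $\cK_n$ is the closure of the set of triples $(X,Y,T)$ with $X,Y\succ 0$ and $T\succeq D(X\|Y)$; see \S3 in \cite{FSP}. It has an explicit optimal self-concordant barrier \cite{FS}, so it is accessible to interior-point methods. A subset of $\RR^d$ has a \define{relative entropy lift of order $n$} if it is an affine image of an affine slice of a finite product of cones $\cK_m$ with $m\leq n$ and positive-semidefinite cones of arbitrary sizes. The latter are themselves slices of operator relative entropy cones. A set is \define{definable} if it is first-order definable, with parameters, in $\RR_{\exp}:=(\RR,+,\cdot,<,\exp)$. Our main theorem identifies the planar sets that have a lift of some order.

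\begin{theorem}
\label{thm:main}
A convex subset of $\RR^2$ has a relative entropy lift if and only if it is definable in $\RR_{\exp}$.
\end{theorem}

\noindent
The set need not be closed or bounded, and its boundary may have flat or non-analytic points. The theorem covers the epigraph of every definable convex function on an interval, however the function is presented. Examples include $x/(1-e^{-x})$ on $\RR$, $x\log\log x$ on $[e,\infty)$, and all convex functions defined implicitly by equations in exponentials and logarithms.

Lifts of order $0$ are the spectrahedral shadows. Nemirovski \cite{Nem} asked whether every convex semialgebraic set is one, and Helton and Nie \cite{HN} conjectured that it is. Scheiderer disproved the conjecture in high dimensions \cite{Sc2} and proved it in the plane \cite{Sc1}. Theorem~\ref{thm:main} answers the planar case of the corresponding question for the exponential field. The cone $\cK_1$ is the exponential cone, and many individual functions are known to have lifts of order $1$; see \cite{CS}, \cite{LYBV}, and Chapter~5 in \cite{MOS}. These formulations come from composition rules and special identities. To our knowledge, it was not known whether all elementary convex functions of one variable can be modeled exactly with any of the cones in use.

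For closed semialgebraic sets in the plane, matrices of size two are enough \cite{Sc3}. Our second theorem shows that there is no such bound in the exponential field. For $n\geq1$, consider
\[
f_n(x):=\int_0^x\frac{\xi^{2n}}{1+\xi}\,d\xi=\log(1+x)-x+\frac{x^2}{2}-\dotsb+\frac{x^{2n}}{2n}\, ,
\]
which is convex on $[0,\infty)$.

\begin{theorem}
\label{thm:order}
For all sufficiently small $c>0$, the epigraph of $f_n$ over $[0,c]$ has a relative entropy lift of order $n+1$, but none of order $n$. In particular, $\cK_{n+1}$ has no lift of order $n$.
\end{theorem}

To prove Theorem~\ref{thm:main}, we certify that a convex arc lies above its tangent lines. As in \cite{GPT} and \cite{Sc3}, a certificate is an identity that separates the variable point from the point of tangency. Our certificates consist of sums of squares and one further sequence of nonnegative terms supplied by the cones $\cK_n$. The key step is Theorem~\ref{thm:regular}: every bounded definable germ has a certified second-order Taylor expansion in a sufficiently slow logarithmic coordinate. Taking logarithms repeatedly then reduces an arbitrary arc to a controlled perturbation of a hyperbola. The lower bound in Theorem~\ref{thm:order} comes from the Ax--Schanuel theorem.

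\subsection*{Contents of the Paper}

Section~\ref{sec:lifts} introduces the certificates and converts them into lifts. Section~\ref{sec:regular} develops a calculus of certified Taylor expansions, and Section~\ref{sec:germs} applies it to all bounded definable germs. We prove Theorem~\ref{thm:main} in Section~\ref{sec:plane} and Theorem~\ref{thm:order} in Section~\ref{sec:order}.

\section{Lifts and Certificates}
\label{sec:lifts}

\noindent
This section collects the basic properties of relative entropy lifts. It then reduces the construction of a lift for an arc to an identity in a tensor product.

Since $-\log a=\int_0^\infty\bigl(\frac1{a+\lambda}-\frac1{1+\lambda}\bigr)d\lambda$, we have, for $X,Y\succ0$ and $v\in\RR^n$,
\begin{equation}
\label{eq:integral}
v^\tp D(X\|Y)v=\int_0^\infty\Bigl(\max_{w\in\RR^n}\bigl(2w^\tp Xv-w^\tp(Y+\lambda X)w\bigr)-\frac{v^\tp Xv}{1+\lambda}\Bigr)d\lambda\, .
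\end{equation}
This formula exhibits the convexity of $\cK_n$. The spectral theorem shows that $\cK_n$ is definable. For $r\in\RR^n$ and $a>0$, we call $A(r,a):=(rr^\tp,\ a\,rr^\tp,\ -\log(a)\,rr^\tp)$ an \define{atom}.

\begin{lemma}
\label{lem:atoms}
The convex cone $\cK_n$ is generated by the atoms and the triples $(0,Y,T)$ with $Y,T\succeq0$.
\end{lemma}

\begin{proof}
Each atom is a limit of triples $(X,aX,-\log(a)X)$ with $X\succ0$, so it lies in $\cK_n$. As $a\to\infty$ or $a\to0$, the ray through $A(r,a)$ tends to the ray through $(0,rr^\tp,0)$ or $(0,0,rr^\tp)$. All of these rays together form a compact family on which $\tr(X+Y+T)$ is positive, so they generate a closed subcone of $\cK_n$. Diagonalizing $X^{-1/2}YX^{-1/2}$ shows that this subcone contains every $(X,Y,T)$ with $X,Y\succ0$ and $T\succeq D(X\|Y)$.
\end{proof}

The next lemma is standard; the argument for convex hulls is due to Netzer and Sinn \cite{NS}.

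\begin{lemma}
\label{lem:closure}
The class of sets with a lift of order $n$ is closed under affine images and preimages, finite products and intersections, convex hulls of finite unions, relative interiors, and the operation $S\mapsto \widetilde S:=\{(\lambda z,\lambda): z\in S,\ \lambda>0\}$.
\end{lemma}

\begin{proof}
The first four operations are immediate, and the open half-line is a spectrahedral shadow. Let $S$ be nonempty. Multiplying the constants in a lift of $S$ by a new variable $\lambda>0$ gives a lift of $\widetilde S$. If we instead impose $\left[\begin{smallmatrix}\lambda&z_i\\ z_i&\mu\end{smallmatrix}\right]\succeq0$ for all coordinates $z_i$, with $\mu$ an auxiliary variable, then we obtain $\widetilde S\cup\{0\}$. The convex hull of a finite union is the slice $\lambda=1$ of a sum of such cones. If $e$ is a relative interior point of $S$, then the relative interior equals $\{(1-\lambda)e+z:(z,\lambda)\in\widetilde S,\ \lambda<1\}$.
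\end{proof}

The structure $\RR_{\exp}$ is o-minimal \cite{Wil}. Hence, the germs at $t=+\infty$ of definable functions form a real closed field $H$ that is closed under differentiation, $\exp$, and $\log$. These germs are analytic \cite{DM}. Let $B\subset H$ be the ring of bounded germs and let $\fm\subset B$ be the ideal of germs tending to $0$. A germ is \define{infinite} if it tends to $+\infty$. We write $a\ll b$ if $a/b\in\fm$, and $a\asymp b$ if $a/b$ has a finite nonzero limit.

A \define{kernel} is an element of the ring $H\otimes_\RR H$, and it is \define{bounded} if it lies in $B\otimes_\RR B$. We regard a kernel as a function of two large variables $(t,\tau)$, and we write $a$ for $a(t)$ and $\hat a$ for $a(\tau)$. For a nonconstant germ $a$, set
\[
[a]:=(a-\hat a)/\hat a'\, .
\]

Let $P_k$ be the Taylor polynomial of degree $k$ for $\log(1+z)$, with $P_{-1}:=0$. For even $k\geq0$, define the analytic function $G_k$ on $(-1,\infty)$ by
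\begin{equation}
\label{eq:G}
\log(1+z)=P_{k-1}(z)-z^kG_k(z)\, .
\end{equation}
Thus, $G_0(z)=-\log(1+z)$ and $G_k(z)=\int_1^\infty\mu^{-k}(\mu+z)^{-1}d\mu$ for $k>0$. For a germ $a>-1$, consider the kernel
\[
\Delta_k(a):=G_k(a)-G_k(\hat a)-G_k'(\hat a)(a-\hat a)=\int_1^\infty\frac{(a-\hat a)^2\,d\mu}{\mu^k(\mu+\hat a)^2(\mu+a)}\, .
\]
Our certificates are the elements of the cone $M_n$ of all finite sums of
\begin{itemize}
\item squares of kernels, and
\item kernels $b\,\hat c\,\Delta_k(a)$, where $a>-1$ and $b,c\geq0$ are germs and $k\leq 2n-2$ is even.
\end{itemize}
We write $e\cle e'$ if $e'-e\in M_n$ for some $n$. This relation implies the pointwise inequality for large $t$ and $\tau$. It is preserved under multiplication by $b\,\hat c$ for germs $b,c\geq0$. If $u$ is a positive germ and $s:=u/\hat u$, then the kernels $\Delta_0(u^{-1}-1)$ and $\Delta_0(u-1)$ give
\begin{equation}
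\label{eq:log}
1-s^{-1}\cle\log s\cle s-1\, .
\end{equation}

The following proposition adapts the easy direction of the factorization theorem in \cite{GPT}.

\begin{proposition}
\label{pro:lift}
Let $\gamma=(\gamma_1,\gamma_2)\in H^2$. Suppose that $1,\gamma_1,\gamma_2$ span the same real vector space as $ca,c,c/b$, where $c>0$ and $a,b$ are infinite. If $[a]-[1/b]\in M_n$, then $\conv\{\gamma(t):t\geq t_0\}$ has a lift of order $n$ for all sufficiently large $t_0$.
\end{proposition}

\begin{proof}
We first write each generator of $M_n$ as $y_\tau(\Gamma(t))$, where $\Gamma$ is a curve in one of the permitted cones and each $y_\tau$ is a linear functional that is nonnegative on that cone. For a square $(\sum_i a_i\hat b_i)^2$, take $\Gamma=(a_ia_j)$ and $y_\tau(X)=\hat b^\tp X\hat b$. The factors $b$ and $\hat c$ can be absorbed into $\Gamma$ and $y_\tau$, so it remains to treat $\Delta_{2m-2}(a)$ with $m\leq n$ and $a\neq0$. Set $r:=a^{1-m}(1,a,\dotsc,a^{m-1})$ and $\Gamma:=A(r,1+a)$. Fix $\tau$. For $\lambda\geq0$ and $\mu:=1+\lambda$, the polynomial
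\[
\rho(Z):=\Bigl(-\frac Z\mu\Bigr)^{m-1}\frac{\hat a-Z}{\mu+\hat a}
\]
satisfies $\rho(-\mu)=1$. Let $w_\lambda\in\RR^m$ be the coefficient vector of the polynomial $(1-\rho(Z))/(\mu+Z)$, and let $v:=(1,0,\dotsc,0)$. Since $w_\lambda=v/\mu+O(\mu^{-2})$, the linear functional
\[
y_\tau(X,Y,T):=v^\tp Tv-\int_0^\infty\Bigl(2w_\lambda^\tp Xv-w_\lambda^\tp(Y+\lambda X)w_\lambda-\frac{v^\tp Xv}{1+\lambda}\Bigr)d\lambda
\]
is well defined. It is nonnegative on $\cK_m$ by \eqref{eq:integral}, and
\[
y_\tau(\Gamma)=a^{2-2m}\Bigl(-\log(1+a)-\int_1^\infty\Bigl(\frac{1-\rho(a)^2}{\mu+a}-\frac1\mu\Bigr)d\mu\Bigr)=\Delta_{2m-2}(a)\, .
\]

Summing, we obtain $[a]-[1/b]=y_\tau(\Gamma(t))$ for $t,\tau\geq t_0$, where $\Gamma$ now lies in a product $C$ of permitted cones. We may assume that $a'$, $b$, and $b'$ are positive on $[t_0,\infty)$. The arc $(a,1/b)$ is then the graph of a function that decreases to $0$ and starts at some point $(p_0,q_0)$. Intersect the affine hull of $\{(a(t),1/b(t),\Gamma(t)):t\geq t_0\}$ with $\RR^2\times C$, and let $S$ be the projection to $\RR^2$. The convex set $S$ contains the arc. For fixed $\tau$, our identity is an affine equation in $(a,1/b,\Gamma)$, so it holds on the affine hull. Hence, $S$ lies above every tangent line of the arc.

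Suppose that $(p,q)\in S$ and $q<q_0$. The tangent at $(p_0,q_0)$ forces $p>p_0$, so $(p,q)$ lies on or above the arc. The ray from $(p_0,q_0)$ through $(p,q)$ has negative slope, so it meets the arc at or beyond $(p,q)$. Thus, the convex hull of the arc equals the convex hull of $(p_0,q_0)$ and $S\cap\{q<q_0\}$. Finally, the cone over the arc $\gamma$ is a linear image of the cone over the arc $(a,1/b)$, and Lemma~\ref{lem:closure} completes the proof.
\end{proof}

\section{Regular Kernels}
\label{sec:regular}

\noindent
In this section, we introduce Taylor expansions whose quadratic error bounds are certified. We show that they survive ring operations, implicit equations, and certain flat substitutions.

Let $x=(x_1,\dotsc,x_p)$ be a tuple in $\fm$ and set $q_x:=\sum_i(x_i-\hat x_i)^2$. Let $I_x$ be the set of bounded kernels $e$ such that $\pm e\cle Cq_x$ for some real $C$. For germs $0\leq b\leq\beta$ and $0\leq c\leq\gamma$ with $\beta,\gamma\in\RR$, the identity $\beta\gamma-b\hat c=(\beta-b)\gamma+b(\gamma-\hat c)$ gives
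\begin{equation}
\label{eq:bound}
b\,\hat c\,q_x\cle\beta\gamma\,q_x\, .
\end{equation}
It follows that $I_x$ is an ideal in $B\otimes B$. It contains all the products $(x_i-\hat x_i)(x_j-\hat x_j)$, and its elements vanish to second order along the diagonal $t=\tau$. A bounded kernel is \define{$x$-regular} if it is congruent modulo $I_x$ to $\hat\alpha+\sum_i\hat\beta_i(x_i-\hat x_i)$ for some $\alpha,\beta_i\in B$. In this case, $\alpha$ is the restriction of the kernel to the diagonal. A germ $a$ is $x$-regular if the kernel $a(t)$ is.

\begin{lemma}
\label{lem:ring}
\leavevmode
\begin{enumerate}
\item[(a)] The $x$-regular kernels form a ring. If $e$ is $x$-regular and vanishes on the diagonal, then $e^2\in I_x$.
\item[(b)] If every $x_i$ is $y$-regular, then every $x$-regular kernel is $y$-regular.
\item[(c)] If $a\in\fm$, then $C(a-\hat a)^2-\Delta_{2n-2}(a)\in M_n$ for some real $C$. If $a$ is also $x$-regular, then so is every $G_k(a)$.
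\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the stated properties of $I_x$. Under the hypothesis of (b), part (a) gives $q_x\in I_y$, so $I_x\subseteq I_y$ and (b) follows.

For (c), we may assume that $a\neq0$. Set $k:=2n-2$. The germ $(1+a)^{-1}$ is $a$-regular, because it differs from its tangent expansion at $\hat a$ by $(a-\hat a)^2(1+a)^{-1}(1+\hat a)^{-2}$. Let $a_*:=-a/(1+a)$. Since $\log(1+a)+\log(1+a_*)=0$, equation \eqref{eq:G} yields
\[
G_k(a)+(1+a)^{-k}G_k(a_*)=a^{-k}\bigl(P_{k-1}(a)+P_{k-1}(a_*)\bigr)\, .
\]
The right side is a rational function of $a$ with no pole at $0$, so it lies in $\RR[a,(1+a)^{-1}]$. Hence, the kernel $\Delta_k(a)+(1+a)^{-k}\Delta_k(a_*)$ is $a$-regular, and only squares are needed to certify this. It vanishes to second order on the diagonal, so its coefficients $\alpha$ and $\beta$ are zero. Therefore, subtracting it from a multiple of $(a-\hat a)^2$ leaves a sum of squares. As $(1+a)^{-k}\Delta_k(a_*)\in M_n$, the first claim follows. In particular, $G_k(a)$ is $a$-regular, and (b) gives the second claim.
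\end{proof}

The next lemma plays the role of the implicit function theorem.

\begin{lemma}
\label{lem:implicit}
Let $\zeta=(\zeta_1,\dotsc,\zeta_m)$ be a tuple in $\fm$. Suppose that each $\zeta_i$ is a finite sum of products $cu$, where $c\in\fm$ is $x$-regular and $u$ is an $(x,\zeta)$-regular germ. Then each $\zeta_i$ is $x$-regular.
\end{lemma}

\begin{proof}
Set $q:=q_{(x,\zeta)}$. Expanding the products gives $\zeta-\hat\zeta\equiv\hat U(x-\hat x)+\hat V(\zeta-\hat\zeta)$ modulo $I_{(x,\zeta)}$, where $U$ is a matrix over $B$ and $V$ is a matrix over $\fm$. Since $1-V$ is invertible over $B$, we have $\zeta_i-\hat\zeta_i=l_i+e_i$, where $l_i=\sum_j\hat\beta_{ij}(x_j-\hat x_j)$ with $\beta_{ij}\in B$, and $e_i\in I_{(x,\zeta)}$. The same equation shows that $e_i\in\fm\otimes B+B\otimes\fm$. Multiplying these two descriptions of $e_i$ and using \eqref{eq:bound}, we see that $e_i^2\cle\varepsilon q$ for every real $\varepsilon>0$. Therefore,
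\[
q\cle q_x+2\sum\nolimits_i l_i^2+2\sum\nolimits_i e_i^2\cle Cq_x+\tfrac12q
\]
for some real $C$. It follows that $q\cle2Cq_x$ and $e_i\in I_x$.
\end{proof}

Passing between different orders of growth requires two non-analytic functions.

\begin{lemma}
\label{lem:flat}
Let $y\in\fm$ be positive and $x$-regular.
\begin{enumerate}
\item[(a)] The germ $y^3\log y$ is $x$-regular.
\item[(b)] If $g\geq0$ is a germ such that $yg$ is $x$-regular, then $y^5e^{-g}$ is $x$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s:=y/\hat y$, the inequalities \eqref{eq:log} give $0\cle y\hat y(s-1-\log s)\cle(y-\hat y)^2$. Hence, the kernel $\hat yy\log y$ is congruent to $y\hat y\log\hat y+y(y-\hat y)$ modulo $I_x$, so it is $x$-regular. Part (a) now follows from
\[
y^3\log y=(2y-\hat y)\,\hat yy\log y+(y-\hat y)^2\,y\log y\, .
\]

For (b), set $u:=e^{-g}$, $s:=u/\hat u$, and $\ell:=\log s=\hat g-g$. By \eqref{eq:log}, we have $\ell(s^2-1)\cge(s^2-s)-(s-1)=(s-1)^2$. On the other hand, completing a square gives $2\ell(s^2-1)\cle(s-1)^2+\ell^2(s+1)^2$. Thus, $(s-1)^2\cle\ell^2(s+1)^2$. Multiplying by $\hat u^2$ and using $u\leq1$, we obtain $(u-\hat u)^2\cle4\ell^2$. Since \eqref{eq:log} also gives $\ell\cle s-1\cle s\ell$, we deduce that
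\[
0\cle u-\hat u-\hat u\ell\cle(u-\hat u)\ell\cle3\ell^2\, .
\]
The kernel $y\hat y\ell=y(\hat y\hat g)-\hat y(yg)$ is $x$-regular and vanishes on the diagonal, so its square lies in $I_x$. Multiplying the last display by $(y\hat y)^2$ therefore shows that $(y\hat y)^2u$ is $x$-regular. We conclude with the identity $y^5u=(3y-2\hat y)(y\hat y)^2u+(y+2\hat y)(y-\hat y)^2y^2u$.
\end{proof}

\section{Regularity of Bounded Germs}
\label{sec:germs}

\noindent
This section shows that every bounded germ is regular with respect to a small negative power of an iterated logarithm. We filter $H$ by orders of growth and treat one order at a time.

For $A\subseteq H$, let $\langle A\rangle$ be the set of germs $\varphi(a_1,\dotsc,a_m)$, where $a_i\in A$ and $\varphi$ is definable with parameters in the polynomially bounded structure $(\RR,+,\cdot,<,\exp|_{[0,1]})$. This is a real closed field. It contains $e^a$ for each bounded $a\in\langle A\rangle$, and it contains $\log a$ for each positive $a\in\langle A\rangle$ with $a\asymp1$. Let $\langle A\rangle^*$ denote the analogous closure under the functions definable in $\RR_{\mathrm{an}}$, formed in the field of germs of $\RR_{\mathrm{an},\exp}$. We rely on four facts from model theory.
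\begin{enumerate}
\item[(F1)] Every germ in $H$ is obtained from $t$ by finitely many applications of $\exp$, $\log$, and the functions $\varphi$ above; see Theorem~B in \cite{DS}.
\item[(F2)] Let $A\subseteq H$ be an $\RR$-algebra. Every element of $\langle A\rangle$ is a coordinate of a point $z\in\langle A\rangle^m$, with $z_1,\dotsc,z_l$ positive and $\asymp1$, at which $m$ functions in $A[Z_1,\dotsc,Z_m,\log Z_1,\dotsc,\log Z_l]$ vanish and have nonzero Jacobian determinant. This is Theorem~4.2 in \cite{JW}, applied to the model complete expansion of $\RR$ by $\exp((1+z^2)^{-1})$ from \cite{Wil}, after replacing each such exponential by a new variable $w$ with $(1+z^2)\log w=1$.
\item[(F3)] Let $K=\langle K\rangle$ lie in a convex subring $V$, and let $\mu_1,\dotsc,\mu_m$ be positive germs whose values, for the valuation defined by $V$, are linearly independent over $\QQ$. Every nonzero element of $\langle K,\mu_1,\dotsc,\mu_m\rangle$ has the form $c\mu_1^{\alpha_1}\dotsb\mu_m^{\alpha_m}(1+\varepsilon)$, where $c\in K$, $\alpha_i\in\QQ$, and $\varepsilon$ lies in the maximal ideal of $V$. The same holds for $\langle\,\cdot\,\rangle^*$. This follows from the Wilkie inequality, by which the rank of a finitely generated model is at least the rank of its residue field plus the dimension of its value group; see \S5 in \cite{Dri}.
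\item[(F4)] Every function definable in $\RR_{\mathrm{an}}$ is given piecewise by terms in the field operations, roots, and restricted analytic functions; see Corollary~2.15 in \cite{DMM}.
\end{enumerate}

The following notion is a variant of the transbases in \cite{Hoe}. Given infinite germs $E_1,\dotsc,E_r$, set $R_0:=\RR$, $D_1:=\RR[E_1^\alpha:\alpha\in\QQ]$, $D_j:=R_{j-1}[E_j^\alpha:\alpha\in\RR]$ for $j\geq2$, and $R_j:=\langle D_j\rangle$. The sequence is a \define{scale} if
\begin{itemize}
\item $E_1$ is $t$ or an iterated logarithm of $t$,
\item $\log E_1\ll\log E_2\ll\dotsb\ll\log E_r$, and
\item $\log E_j\in R_{j-1}$ for all $j\geq2$.
\end{itemize}

\begin{lemma}
\label{lem:expansion}
For any scale, every nonzero $a\in R_j$ has the form $cE_j^{-\alpha}(1+\varepsilon)$, where $c\in R_{j-1}$, $\alpha\in\RR$, and $|\varepsilon|$ is less than a negative power of $E_j$. Setting $v_j(a):=\alpha$ defines a valuation on $R_j$ that is trivial on $R_{j-1}$, and $D_j$ is dense in $R_j$ for this valuation.
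\end{lemma}

\begin{proof}
Define $D_j^*$ and $R_j^*$ in the same way using $\langle\,\cdot\,\rangle^*$. We prove the starred and unstarred statements together by induction on $j$. Every nonzero element of $R_{j-1}^*$ is asymptotic to a real multiple of a monomial in $E_1,\dotsc,E_{j-1}$. Hence, $R_{j-1}^*$ lies in the ring $V$ of germs bounded by all positive powers of $E_j$, and (F3) gives everything except density.

By Taylor's formula, the closure of $D_j^*$ in $R_j^*$ is stable under field operations, roots, and restricted analytic functions. Thus, (F4) shows that $D_j^*$ is dense in $R_j^*$. Given $a\in R_j$ and $N$, choose $p\in D_j^*$ with $v_j(a-p)>N$, and discard the terms of $p$ whose valuation exceeds $N$. The leading term of $p$ is the leading term of $a$, so it lies in $D_j$. Subtracting this term from both and repeating shows that $p\in D_j$.
\end{proof}

In particular, every nonzero element of $R_j$ is asymptotic to a real multiple of a monomial $E_1^{\alpha_1}\dotsb E_j^{\alpha_j}\in R_j$. We use three consequences repeatedly. The logarithm of a positive element of $R_j$ lies in $R_j+\RR\log E_1$. An infinite element of $R_j$ exceeds a positive power of $E_1$. Its logarithm is $\asymp\log E_i$ for some $i\leq j$.

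\begin{lemma}
\label{lem:scale}
Every finite subset of $H$ lies in the field $R_r$ of some scale. Moreover, prepending $\log E_1$ to a scale produces a scale with a larger field.
\end{lemma}

\begin{proof}
The second assertion is clear, and the larger field contains the logarithms of all positive elements of $R_r$. Starting from the scale $E_1=t$ and using (F1), it remains to adjoin $e^g$ for a given $g\in R_r$.

As long as $g\asymp\log E_j$ for some $j\geq2$, subtract a real multiple of $\log E_j$ to make $g\ll\log E_j$. This process terminates, and it changes $e^g$ by a factor in $R_r$. If $g$ is now bounded, then $e^g\in R_r$. Otherwise, $|g|$ exceeds a power of $E_1$, so there is a largest $j\geq1$ with $\log E_j\ll g$. If $j<r$, then $g\ll\log E_{j+1}$. Applying Lemma~\ref{lem:expansion} successively to the indices $r,\dotsc,j+1$, we find $g_0\in R_j$ with $g-g_0\in\fm$. Inserting $e^{|g_0|}$ after $E_j$ gives a scale whose field contains $R_r$ and $e^g$.
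\end{proof}

We now arrive at the central technical result. The last step of its proof is a form of Newton's lemma.

\begin{theorem}
\label{thm:regular}
For any scale, every bounded germ in $R_r$ is $E_1^{-1/k}$-regular for some positive integer $k$.
\end{theorem}

\begin{proof}
Call a germ regular if it satisfies the conclusion. By Lemma~\ref{lem:ring}, we may replace $k$ by any multiple, so the regular germs form a ring. We show by induction on $j$ that the bounded elements of $R_j$ are regular, the case $j=0$ being trivial. Write $E:=E_j$, $K:=R_{j-1}$, $D:=D_j$, and $v:=v_j$.

\emph{Step 1: every element of $D$ with positive valuation is regular.} It suffices to treat $cE^{-\alpha}$, where $c\in K$ and $\alpha$ are positive. The case $j=1$ is clear, so assume that $j\geq2$. The germ $y:=1/\log E$ lies in $K\cap\fm$, so it is regular. The germ $g:=\alpha\log E-\log c+5\log y$ is asymptotic to $\alpha\log E$, and it equals $g_0+\beta\log E_1$ for some $g_0\in K$ and $\beta\in\RR$. Choose a rational $\eta>0$ with $y\leq E_1^{-3\eta}$. Then $y\log E_1=(yE_1^{3\eta})(E_1^{-3\eta}\log E_1)$ is regular by the induction hypothesis and Lemma~\ref{lem:flat}(a). The germ $yg_0\in K$ is bounded, so $yg$ is regular. Lemma~\ref{lem:flat}(b) now shows that $y^5e^{-g}=cE^{-\alpha}$ is regular. It follows that every bounded element of $D$ is regular too.

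\emph{Step 2: if $p_1,\dotsc,p_l\in D$ are positive and $\asymp1$, then every element of $D':=D[\log p_1,\dotsc,\log p_l]$ with positive valuation is regular.} Write $p_i=c_i(1+\varepsilon_i)$, where $c_i\in K$, $\varepsilon_i\in D$, and $v(\varepsilon_i)>0$. We have $\log c_i\in K$ and
\[
\log p_i=\log c_i+P_{k-1}(\varepsilon_i)-\varepsilon_i^kG_k(\varepsilon_i)
\]
for each even $k$. Substituting, we write the given element as a polynomial over $D$ in the germs $G_k(\varepsilon_i)$. For large $k$, the coefficients of all nonconstant terms have positive valuation, so the constant term does as well. Step~1 and Lemma~\ref{lem:ring}(c) establish the claim.

\emph{Step 3: every bounded $a\in R_j$ is regular.} By (F2), the germ $a$ is a coordinate of a nonsingular zero $z\in R_j^m$ of a system $F$ over $D$. Let $J$ be the Jacobian matrix of $F$ with respect to $\log Z_1,\dotsc,\log Z_l,Z_{l+1},\dotsc,Z_m$. After multiplying $F$ by a matrix over $D$ that is close to $J(z)^{-1}$, we may assume that the entries of $1-J(z)$ have positive valuation.

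For a positive integer $N$, set $h:=E^{-N}$ and choose $p\in D^m$ with $v(z_i-p_i)>2N$ for all $i$. Define $\zeta_i\in\fm$ by $z_i=p_i(1+h\zeta_i)$ for $i\leq l$ and $z_i=p_i+h\zeta_i$ for $i>l$. For $i\leq l$, we have $\log z_i=\log p_i+h\zeta_i-h^2\zeta_i^2G_2(h\zeta_i)$. Expanding the equation $F(z)=0$ and dividing by $h$ yields
\[
\zeta=-h^{-1}F(p)+\bigl(1-J(p)\bigr)\zeta+\sum\nolimits_\nu h^{d_\nu}c_\nu u_\nu\, ,
\]
where the sum is finite, $d_\nu\geq1$, each $c_\nu$ is a vector over $D'$, and each $u_\nu$ is a product of germs $\zeta_i$ and $G_2(h\zeta_i)$. The entries of $F(p)$, $J(p)$, and $c_\nu$ are fixed polynomials over $D$ evaluated at the $p_i$ and $\log p_i$. Hence, there is a constant $C$, independent of $N$ and $p$, such that
\[
v(c_\nu)\geq-C\, ,\qquad v\bigl(F(p)\bigr)\geq2N-C\, ,\qquad v\bigl(J(p)-J(z)\bigr)\geq2N-C\, .
\]
For $N>C$, all of the coefficients in the equation for $\zeta$ lie in $D'$ and have positive valuation. By Step~2, they and $h$ are $x$-regular for a common $x=E_1^{-1/k}$. Each $u_\nu$ is $(x,\zeta)$-regular by Lemma~\ref{lem:ring}, so Lemma~\ref{lem:implicit} shows that each $\zeta_i$ is regular. If $a=z_i$, then $p_i$ is a bounded element of $D$, and we conclude that $a$ is regular.
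\end{proof}

\section{Convex Sets in the Plane}
\label{sec:plane}

\noindent
In this section, we construct the certificate required by Proposition~\ref{pro:lift} for every definable arc, and we deduce the main theorem. The first lemma allows us to replace an infinite germ by its logarithm.

\begin{lemma}
\label{lem:logs}
Let $u$ and $w$ be infinite germs.
\begin{enumerate}
\item[(a)] We have $[1/u]\cle[\log u]\cle[u]$.
\item[(b)] If $[\log w]\cle[u]$, then $[1/(uw)]\cle[1/u]$. In particular, $[u^{-k}]\cle[u^{-1}]$ for every positive integer $k$.
\item[(c)] We have $[1/u]\cle[1/\log u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{eq:log} multiplied by $\hat u/\hat u'$. For (b), set $s:=u/\hat u$, $\sigma:=w/\hat w$, and $\theta:=(\hat w'/\hat w)/(\hat u'/\hat u)$. The hypothesis reads $\log\sigma\cle\theta(s-1)$, so $\sigma^{-1}\cge1-\theta(s-1)$. Multiplying by $s^{-1}$ and rearranging gives $1-(s\sigma)^{-1}\cle(1+\theta)(1-s^{-1})$, which is the first claim. The second is the case $w=u^{k-1}$.

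For (c), set $g:=\log u$, $w:=u/g^2$, and $s:=g/\hat g$. Using \eqref{eq:log}, we obtain
\[
\log w-\log\hat w=\hat g(s-1)-2\log s\cle(\hat g-2)(s-1)+\tfrac2s(s-1)^2\cle\tfrac12(\hat g-2)(s^2-1)\, .
\]
The last step holds because $\tfrac12(\hat g-2)-\tfrac2s=(\tfrac14\hat g-1)+\hat g(\tfrac14-\tfrac2g)$. Dividing by $(\hat g-2)\hat g'/\hat g$ gives $[\log w]\cle[g^2]$. Two applications of (b) now yield $[1/u]\cle[1/g^2]\cle[1/g]$.
\end{proof}

\begin{proposition}
\label{pro:certificate}
For all infinite germs $a,b\in H$, we have $[1/b]\cle[a]$.
\end{proposition}

\begin{proof}
Choose a scale whose field contains $a$ and $b$. We have $\log a\asymp\log E_j$ for some $j$. If $j\geq2$, then $\log E_j$ is an infinite element of $R_{j-1}$, so $\log\log a\asymp\log E_i$ for some $i<j$. Continuing, we find an iterated logarithm of $a$ that is $\asymp\log E_1$ (cf.\ \cite{Ros}). Its logarithm has the form $g+\alpha$, where $g:=\log\log E_1$ and $\alpha\in B$. Likewise, some iterated logarithm of $b$ equals $u:=g+\beta$ with $\beta\in B$. By Lemma~\ref{lem:logs}, it suffices to prove that $[1/u]\cle[g+\alpha]$.

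Apply Lemma~\ref{lem:scale} and Theorem~\ref{thm:regular} to $\alpha$ and $\beta$. They are $x$-regular for $x:=L^{-1/k}$, where $L$ is an iterated logarithm of $g$ and $k$ is even. Lemma~\ref{lem:logs} gives
\[
[1/g]\cle[1/L]=[x^k]\cle[x^2]\cle[x]\cle[\log L]\cle[g]\, .
\]
Setting $\Theta:=[g]-[1/g]=(g-\hat g)^2/(g\hat g')$, we deduce that
\begin{equation}
\label{eq:theta}
0\cle[g]-[x]\cle\Theta\qquad\text{and}\qquad q_x=2\hat x|\hat x'|\bigl([x]-[x^2]\bigr)\cle2\hat x|\hat x'|\,\Theta\, .
\end{equation}
Call a kernel $e$ negligible if $\pm e\cle\varepsilon\Theta$ for every real $\varepsilon>0$. Since $x,\alpha,\beta$ are bounded and $g$ is infinite, we have $x',\alpha',\beta'\ll g'$. Regularity gives $\alpha-\hat\alpha=\hat\alpha'[x]+e$ with $e\in I_x$, where the coefficient of $[x]$ is found by differentiating in $t$ on the diagonal. By \eqref{eq:theta}, the kernel
\[
[g+\alpha]-[g]=\frac{\hat\alpha'([x]-[g])+e}{\hat g'+\hat\alpha'}
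\]
is negligible. The same is true of $[u]-[g]$.

Lemma~\ref{lem:ring}(a) and \eqref{eq:theta} also give $(\beta-\hat\beta)^2\cle Cq_x\cle\frac14(g-\hat g)^2$. Because $(g-\hat g)^2\cle2(u-\hat u)^2+2(\beta-\hat\beta)^2$, it follows that $(u-\hat u)^2\cge\frac14(g-\hat g)^2$. As $u\leq2g$ and $u'\leq2g'$, we obtain
\[
[u]-[1/u]=\frac{(u-\hat u)^2}{u\hat u'}\cge\tfrac1{16}\Theta\, .
\]
Adding the negligible kernel $[g+\alpha]-[u]$ shows that $[g+\alpha]-[1/u]\cge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A set with a lift is definable because each $\cK_n$ is definable.

For the converse, we first show that $\conv\{\gamma(t):t\geq t_0\}$ has a lift for every $\gamma\in H^2$ and all large $t_0$. If $1,\gamma_1,\gamma_2$ are linearly dependent over $\RR$, then this set is an interval in a line. Otherwise, cancelling leading terms produces a basis $c_2\ll c_1\ll c_0$ of their span consisting of positive germs. Propositions~\ref{pro:lift} and~\ref{pro:certificate} then apply with $a:=c_0/c_1$ and $b:=c_1/c_2$.

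Next, a definable subset of $\RR^2$ of dimension at most one is a finite union of points and images of definable maps $\phi\colon(0,1)\to\RR^2$. For each $s\in[0,1]$, apply the previous paragraph to those germs $\phi(s\pm1/t)$ that are defined. By the compactness of $[0,1]$, the set is a finite union of points and arcs whose convex hulls have lifts. Hence, its convex hull has a lift by Lemma~\ref{lem:closure}.

Finally, let $S\subseteq\RR^2$ be convex and definable. We may assume that its interior is nonempty. Its closure is the plane, a half-plane, or the convex hull of the boundary $\partial S$, so the closure has a lift. Since $S$ is the convex hull of the interior of its closure together with $S\cap\partial S$, Lemma~\ref{lem:closure} shows that $S$ has a lift.
\end{proof}

\begin{remark}
A definable convex cone in $\RR^3$ containing the origin is the sum of its intersections with the eight orthants. Each nonzero summand is the cone over a planar convex set, so all such cones have lifts. We do not address definable convex sets of dimension three or more.
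\end{remark}

\section{Separating the Orders}
\label{sec:order}

\noindent
This section proves Theorem~\ref{thm:order}. For the lower bound, we perturb a hypothetical lift in a way that respects its algebraic relations but alters the logarithm. The use of a perturbation that preserves the cones but not the set is in the spirit of \cite{BKT}.

We begin by measuring how far a sum of atoms lies inside $\cK_n$. For a finite family of atoms $A(r_k,a_k)$, define its \define{slack} by
\[
Q(v):=\int_0^\infty\min_{w\in\RR^n}\sum\nolimits_k(a_k+\lambda)\Bigl(r_k^\tp w-\frac{r_k^\tp v}{a_k+\lambda}\Bigr)^{2}d\lambda\, .
\]
Let $(X,Y,T)$ be the sum of the atoms. If the $r_k$ span $\RR^n$, then expanding the squares and using \eqref{eq:integral} shows that $Q$ is the quadratic form of $T-D(X\|Y)$. In general, we work in the span of the $r_k$ and use Lemma~\ref{lem:atoms}. In both cases, $Q$ is a quadratic form and $(X,Y,T-Q)\in\cK_n$. Removing atoms from the family does not increase the slack.

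\begin{lemma}
\label{lem:slack}
There is a constant $\kappa>0$, depending only on $n$, with the following property. If $r_0,\dotsc,r_n\in\RR^n$ and the positive numbers $a_0,\dotsc,a_n,\eta$ satisfy $|a_k-a_l|\geq\eta(a_k+a_l)$ for all $k\neq l$, then the slack satisfies $Q(v)\geq\kappa\,\eta^{2n}\min_k(r_k^\tp v)^2$ for all $v$.
\end{lemma}

\begin{proof}
Assume that $a_0<\dotsb<a_n$ and fix $v$. For $0\leq i\leq n$, choose $\lambda_i\in[4^ia_i,2\cdot4^ia_i]$ at which the integrand is at most $2Q(v)/\lambda_i$. Multiplying a minimizer by $\lambda_i$ gives a vector $w_i\in\RR^n$ such that
\[
\Bigl|r_k^\tp w_i-\frac{\lambda_i}{a_k+\lambda_i}\,r_k^\tp v\Bigr|\leq\sqrt{2Q(v)}\qquad\text{for all $k$.}
\]
There is a linear relation $\sum_ic_iw_i=0$ with $\max_i|c_i|=1$. Thus, the function $R(a):=\sum_ic_i\lambda_i/(a+\lambda_i)$ satisfies $|R(a_k)|\,|r_k^\tp v|\leq(n+1)\sqrt{2Q(v)}$. Its numerator has degree at most $n$. Interpolating the numerator at $a_0,\dotsc,a_n$ and evaluating at $-\lambda_i$ yields
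\[
|c_i|\leq\sum_k|R(a_k)|\,\frac{a_k+\lambda_k}{a_k+\lambda_i}\,\frac{\lambda_i+a_i}{\lambda_i}\prod_{l\neq i}\frac{\lambda_i+a_l}{|\lambda_i-\lambda_l|}\prod_{l\neq k}\frac{a_k+\lambda_l}{|a_k-a_l|}\, .
\]
We have $a_l\leq\lambda_l\leq2\cdot4^na_l$ and $\lambda_{l+1}\geq2\lambda_l$. Hence, the last product is at most $(2\cdot4^n/\eta)^n$, and the other fractions are bounded in terms of $n$. It follows that some $|R(a_k)|$ is at least a constant multiple of $\eta^n$, which proves the lemma.
\end{proof}

The next lemma expresses the fact that algebraic relations cannot determine the values of logarithms.

\begin{lemma}
\label{lem:ax}
Let $z$ be a tuple in $H$ whose coordinates include positive germs $a_j$ and their logarithms $l_j$, and let $Z$ be the variety defined by all real polynomial relations among the coordinates of $z$. Let $\delta\colon H\to\RR$ be a $\QQ$-linear map that vanishes on $\RR$, and set $\delta_j:=\delta(l_j)$. For each sufficiently large $t$ and all small real $\varepsilon$, there are points $z_\varepsilon\in Z(\RR)$, tending to $z(t)$ as $\varepsilon\to0$, at which $l_j-\log a_j=\varepsilon\delta_j$ for all $j$.
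\end{lemma}

\begin{proof}
Let $l_1,\dotsc,l_m$ be a maximal subfamily of the $l_j$ that is linearly independent over $\QQ$ modulo $\RR$. Each remaining $l_j$ satisfies a linear relation with these, and $a_j$ satisfies the corresponding multiplicative relation. Both relations hold on $Z$, so it suffices to treat $1\leq j\leq m$.

A polynomial that is nonzero on the irreducible variety $Z$ is nonzero at $z(t)$ for all large $t$. Hence, $z(t)$ is a nonsingular point of $Z$, near which the rational forms $dl_j-da_j/a_j$ span a space of constant dimension $\rho$. The equations $l_j=\log a_j$ therefore define an analytic submanifold $W\subseteq Z(\RR)$ near $z(t)$ with $\dim W=\dim Z-\rho$. Because $W$ contains a piece of the analytic curve $z$, the functions $l_1,\dotsc,l_m$ remain independent modulo constants on $W$.

Let $\sigma$ be the generic rank of $dl_1,\dotsc,dl_m$ on $W$. By Theorem~3 in \cite{Ax}, the restrictions of the $l_j$ and $a_j$ to $W$ generate a field of transcendence degree at least $m+\sigma$ over $\RR$. Since the differentials of all the coordinates have rank $\dim W$, the other coordinates add at least $\dim W-\sigma$ to this degree. Thus, $\dim Z\geq m+\dim W$ and $\rho=m$. In other words, $(l_j-\log a_j)_{1\leq j\leq m}$ is a submersion at $z(t)$.
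\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Write $f:=f_n$ and $x:=1/t$. Derivatives of $f$ and $G_{2n}$ are taken with respect to $x$.

We first construct a lift of order $n+1$. Equation \eqref{eq:G} gives
\[
f(x)=x^{2n}\bigl(\tfrac1{2n}-G_{2n}(x)\bigr)=\hat\alpha x^{2n}+\hat\beta x^{2n+1}-x^{2n}\Delta_{2n}(x)\, ,
\]
where $\beta:=-G_{2n}'(x)$ tends to $1/(2n+1)$ and $\alpha:=\frac1{2n}-G_{2n}(x)+xG_{2n}'(x)\ll x$. Set
\[
N_j:=x^j-\hat x^j-j\hat x^{j-1}(x-\hat x)=(x-\hat x)^2\sum_{i=0}^{j-2}(i+1)x^{j-2-i}\hat x^i\, .
\]
The kernel $e:=f(x)-f(\hat x)-f'(\hat x)(x-\hat x)$ equals $\hat\alpha N_{2n}+\hat\beta N_{2n+1}-x^{2n}\Delta_{2n}(x)$. Both $N_{2n+1}-\hat xN_{2n}$ and $N_{2n+1}-x^{2n-1}(x-\hat x)^2$ are sums of squares, so Lemma~\ref{lem:ring}(c) shows that $e\in M_{n+1}$. For $a:=1/x$ and $b:=x/f(x)$, we have
\[
[a]-[1/b]=\frac{e}{x\bigl(\hat xf'(\hat x)-f(\hat x)\bigr)}\in M_{n+1}\, .
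\]
By Proposition~\ref{pro:lift}, the convex hull of the graph over $(0,c]$ has a lift of order $n+1$ for all small $c$. Adjoining the origin and adding a vertical ray gives the epigraph.

Now, suppose that the epigraph over $[0,c]$ equals $\pi(L\cap C)$, where $\pi$ is an affine map, $L$ is an affine subspace, and $C$ is a product of the cones permitted in order $n$. By Lemma~\ref{lem:atoms}, Carath\'eodory's theorem, and definable choice, the point $(x,f(x))$ has a preimage $\Psi(z(x))\in L\cap C$ of the following form. The definable tuple $z$ consists of
\begin{itemize}
\item the coordinates $x$, $a_0=1+x$, and $l_0=\log a_0$,
\item vectors $r_j$ of length at most $n$, numbers $a_j>0$, and $l_j=\log a_j$, for $1\leq j\leq s$, and
\item the entries of finitely many matrices $U$.
\end{itemize}
The polynomial map $\Psi$ adds up the triples $(r_jr_j^\tp,a_jr_jr_j^\tp,-l_jr_jr_j^\tp)$ and the positive-semidefinite matrices $UU^\tp$ in the appropriate components. The relations $a_0=1+x$, $\Psi\in L$, and $\pi\circ\Psi=(x,l_0-P_{2n}(x))$ hold on the variety $Z$ of Lemma~\ref{lem:ax}.

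Choose a $\QQ$-linear map $\delta\colon H\to\RR$ with $\delta(l_0)=-1$ that vanishes on every germ $l$ for which $dl/dx\to0$. Call an index $j\geq1$ active if $\delta_j\neq0$ and $r_j\neq0$. Fix an integer $N>sn(n+1)$. For a small real $\xi>0$, consider the sample points $x=k\xi$ with $1\leq k\leq N$. The positive constants $C_1,C_2,\dotsc$ below do not depend on $\xi$ or $\varepsilon$.

Let $j$ be active. The derivative $dl_j/dx$ is bounded away from zero near $x=0$, so the numbers $a_j(k\xi)$ satisfy the separation hypothesis of Lemma~\ref{lem:slack} with $\eta=\xi/C_1$. Let $V_j$ be the smallest linear subspace containing $r_j(x)$ for all small $x$. The coordinates of $r_j$ in a basis of $V_j$ are linearly independent germs, so their successive Wronskians have no zeros for small $x>0$. They therefore form a Chebyshev system, and any $\dim V_j$ of the vectors $r_j(k\xi)$ form a basis of $V_j$. Select $n+1$ such bases with disjoint index sets, each having the largest absolute determinant among the indices not yet selected for $j$. By the choice of $N$, some index $k_0$ is not selected for any active $j$. Cramer's rule shows that the coordinates of $r_j(k_0\xi)$ in each of the selected bases have absolute value at most $1$.

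Apply Lemma~\ref{lem:ax} at $x=k_0\xi$ with a small $\varepsilon>0$, and let $x_\varepsilon$ and $r_{j,\varepsilon}$ denote coordinates of $z_\varepsilon$. For active $j$, the vector $r_{j,\varepsilon}$ lies in $V_j$, and its coordinates in the selected bases have absolute value at most $2$. Given $v$, each of these $n+1$ bases thus contains a vector $r$ with $|r^\tp v|\geq|r_{j,\varepsilon}^\tp v|/(2n)$. By Lemma~\ref{lem:slack}, the slack $Q_j$ of the $N$ atoms $A(r_j(k\xi),a_j(k\xi))$ satisfies
\[
C_2\,\xi^{-2n}Q_j\succeq|\delta_j|\,r_{j,\varepsilon}r_{j,\varepsilon}^\tp\, .
\]
For every $j\geq1$, the $j$-th triple in $\Psi(z_\varepsilon)$ is an atom minus $(0,0,\varepsilon\delta_jr_{j,\varepsilon}r_{j,\varepsilon}^\tp)$. Setting $p:=C_2\,\varepsilon\,\xi^{-2n}$, we conclude that
\[
\frac1{1+Np}\Bigl(\Psi(z_\varepsilon)+p\sum_{k=1}^N\Psi\bigl(z(k\xi)\bigr)\Bigr)\in L\cap C\, .
\]
The image of this point lies in the epigraph, and hence above the tangent line to $f$ at $x_\varepsilon$. Since $\pi(\Psi(z_\varepsilon))=(x_\varepsilon,f(x_\varepsilon)-\varepsilon)$ and $f''(x)=O(x^{2n-1})$, it follows that
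\[
\varepsilon\leq p\sum_{k=1}^N\bigl(f(k\xi)-f(x_\varepsilon)-f'(x_\varepsilon)(k\xi-x_\varepsilon)\bigr)\leq C_3\,p\,\xi^{2n+1}=C_2C_3\,\xi\,\varepsilon\, .
\]
This is impossible for small $\xi$, so there is no lift of order $n$. Lastly, substituting a lift of order $n$ for $\cK_{n+1}$ into the lift constructed above would give a lift of order $n$ for the epigraph.
\end{proof}

\begin{example}
The convex function $f_1(x)=\log(1+x)-x+\frac12x^2$ on $[0,1]$ has a relative entropy lift, but it has no formulation with exponential and positive-semidefinite cones. Power cones do not help. Indeed, for $u,v\geq0$ and $0<\theta<1$, the inequality $u^\theta v^{1-\theta}\geq|w|$ holds if and only if $\theta\nu\log(\nu/u)+(1-\theta)\nu\log(\nu/v)\leq0$ for some $\nu\geq|w|$, and this is a lift of order $1$.
\end{example}

\begin{thebibliography}{LYBV}
\raggedright

\bibitem[Ax]{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

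\bibitem[BKT]{BKT} M.~Bodirsky, M.~Kummer, and A.~Thom, \emph{Spectrahedral shadows and completely positive maps on real closed fields}, available at \texttt{arXiv:2206.06312}.

\bibitem[CS]{CS} V.~Chandrasekaran and P.~Shah, \emph{Relative entropy optimization and its applications}, Math. Program. \textbf{161} (2017), 1--32.

\bibitem[Dri]{Dri} L.~van den Dries, \emph{$T$-convexity and tame extensions II}, J. Symbolic Logic \textbf{62} (1997), 14--34.

\bibitem[DMM]{DMM} L.~van den Dries, A.~Macintyre, and D.~Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. (2) \textbf{140} (1994), 183--205.

\bibitem[DM]{DM} L.~van den Dries and C.~Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

\bibitem[DS]{DS} L.~van den Dries and P.~Speissegger, \emph{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. (3) \textbf{81} (2000), 513--565.

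\bibitem[FS]{FS} H.~Fawzi and J.~Saunderson, \emph{Optimal self-concordant barriers for quantum relative entropies}, SIAM J. Optim. \textbf{33} (2023), 2858--2884.

\bibitem[FSP]{FSP} H.~Fawzi, J.~Saunderson, and P.~A. Parrilo, \emph{Semidefinite approximations of the matrix logarithm}, Found. Comput. Math. \textbf{19} (2019), 259--296.

\bibitem[GPT]{GPT} J.~Gouveia, P.~A. Parrilo, and R.~R. Thomas, \emph{Lifts of convex sets and cone factorizations}, Math. Oper. Res. \textbf{38} (2013), 248--264.

\bibitem[HN]{HN} J.~W. Helton and J.~Nie, \emph{Sufficient and necessary conditions for semidefinite representability of convex hulls and sets}, SIAM J. Optim. \textbf{20} (2009), 759--791.

\bibitem[Hoe]{Hoe} J.~van der Hoeven, \emph{Transseries and real differential algebra}, Lecture Notes in Math., vol.~1888, Springer, Berlin, 2006.

\bibitem[JW]{JW} G.~O. Jones and A.~J. Wilkie, \emph{Locally polynomially bounded structures}, Bull. Lond. Math. Soc. \textbf{40} (2008), 239--248.

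\bibitem[LYBV]{LYBV} M.~Lubin, E.~Yamangil, R.~Bent, and J.~P. Vielma, \emph{Extended formulations in mixed-integer convex programming}, Integer programming and combinatorial optimization, Lecture Notes in Comput. Sci., vol.~9682, Springer, 2016, pp.~102--113.

\bibitem[MOS]{MOS} MOSEK ApS, \emph{MOSEK Modeling Cookbook}, available at \texttt{docs.mosek.com/modeling-cookbook}.

\bibitem[Nem]{Nem} A.~Nemirovski, \emph{Advances in convex optimization: conic programming}, International Congress of Mathematicians, Vol.~I, Eur. Math. Soc., Z\"urich, 2007, pp.~413--444.

\bibitem[NS]{NS} T.~Netzer and R.~Sinn, \emph{A note on the convex hull of finitely many projections of spectrahedra}, available at \texttt{arXiv:0908.3386}.

\bibitem[Ros]{Ros} M.~Rosenlicht, \emph{Growth properties of functions in Hardy fields}, Trans. Amer. Math. Soc. \textbf{299} (1987), 261--272.

\bibitem[Sc1]{Sc1} C.~Scheiderer, \emph{Semidefinite representation for convex hulls of real algebraic curves}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 1--25.

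\bibitem[Sc2]{Sc2} C.~Scheiderer, \emph{Spectrahedral shadows}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 26--44.

\bibitem[Sc3]{Sc3} C.~Scheiderer, \emph{Second-order cone representation for convex sets in the plane}, SIAM J. Appl. Algebra Geom. \textbf{5} (2021), 114--139.

\bibitem[Wil]{Wil} A.~J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

\end{thebibliography}
\end{document}
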